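\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Rational cuspidal curves and polar maps]
{On rational cuspidal plane curves, and the fibres of their polar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note contains an elementary proof of a theorem of A. Dimca: a rational cuspidal plane curve of degree $d\geq 6$ whose cusps are all weighted homogeneous is a binomial curve. We show that two general polars of such a curve meet, away from the cusps, in $d-1$ collinear points. By Max Noether's $AF+BG$ theorem, the line through these points gives a linear vector field tangent to the curve, and the binomial equation follows by linear algebra.
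\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short and elementary proof of the following result of A.~Dimca, see \cite[Theorem 1.1]{D}.

\begin{thm}
\label{thmA}
Let $C\subset\PP^2$ be a complex rational cuspidal curve of degree $d\geq 6$, and suppose that every singularity of $C$ is weighted homogeneous. Then there is a unique integer $k$, with $1\leq k<d/2$ and $\gcd(k,d)=1$, such that $C$ is projectively equivalent to
$$C_{d,k}: y^d+x^kz^{d-k}=0.$$
The number of these models is $\phi(d)/2$, where $\phi$ is Euler's function.
\end{thm}

Here a curve is {\it cuspidal} if it is irreducible and has one branch at each point. A singularity is {\it weighted homogeneous} if, in some local analytic coordinates, it is defined by a weighted homogeneous polynomial with positive weights.

The proof in \cite{D} rests on two papers by A. A. du Plessis and C. T. C. Wall. The first one \cite{dPW1} bounds the global Tjurina number of a curve $C:f=0$ in terms of the least degree of a nontrivial {\it Jacobian relation}
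\begin{equation}
\label{rel}
af_x+bf_y+cf_z=0.
\end{equation}
For the curves in Theorem \ref{thmA}, these bounds force the existence of a relation in which $a,b,c$ are linear forms. The second one \cite{dPW2} classifies the curves with a one-dimensional symmetry group. Other proofs of the bounds are known, by Esteves and Kleiman for irreducible curves \cite{EK}, using foliations and sheaf cohomology, and by Ellia \cite{E}, using liaison and the Chern classes of a rank two vector bundle. A substitute for the upper bound is derived in \cite[Theorem 1.2]{D} from the cohomology of the same bundle.

The proof below uses neither these bounds nor this classification, and it involves no vector bundles or cohomology. We construct the linear relation directly from a set of $d-1$ points in the plane, as follows.

Let $f\in\C[x,y,z]$ be an irreducible form of degree $d$ defining $C$, and let $\Sigma$ be the finite set of singular points of $C$. The {\it polar map}
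$$\nabla f:\PP^2\setminus\Sigma\to\check\PP^2,\qquad p\mapsto[f_x(p):f_y(p):f_z(p)],$$
takes its values in the dual plane, and does not depend on the choice of coordinates. We call a line $L\in\check\PP^2$ {\it general} if it misses $\Sigma$ and is not a critical value of $\nabla f$. Such lines exist by Sard's theorem. The key step is the following.

\begin{thm}
\label{thmB}
Let $C:f=0$ be as in Theorem \ref{thmA}, and choose coordinates such that the line $L:z=0$ is general. Then the following hold.
\begin{enumerate}
\item The fibre $Z=(\nabla f)^{-1}(L)$ consists of $d-1$ collinear points.
\item If $c$ is a linear form defining the line through $Z$, then there are linear forms $a,b$ such that $af_x+bf_y+cf_z=0$.
\end{enumerate}
\end{thm}

The reason for (1) is that a curve of degree $d-4$ cannot pass through exactly $d-2$ of the points of $Z$. On the other hand, for $d-1\geq 5$ points which are not collinear, a suitable union of lines does just that. This is the only place where the full hypothesis $d\geq 6$ is used.

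Theorem \ref{thmB} is proved in Section 2, and Theorem \ref{thmA} is deduced from it in Section 3. The individual tools are known, and their sources are given in Remarks \ref{rkB} and \ref{rkA}. Our contribution is the route to Theorem \ref{thmA} through the collinearity of $Z$.

\section{The proof of Theorem \ref{thmB}}

We use three textbook facts. In the first two, $F$ and $G$ are forms without a common factor, and $(F,G)_p$ is the ideal generated by their local equations in the local ring $\mathcal O_p$ of $\PP^2$ at $p$. This ideal has finite colength, so it makes no difference whether $\mathcal O_p$ is the algebraic or the analytic local ring.

\begin{itemize}
\item {\it B\'ezout's theorem} \cite[Section 5.3]{F}. One has
$$\sum_p\dim\mathcal O_p/(F,G)_p=\deg F\cdot\deg G.$$

\item {\it Noether's theorem} \cite[Section 5.5]{F}. If the local equation of a form $H$ lies in $(F,G)_p$ at every common zero $p$ of $F$ and $G$, then $H=AF+BG$ for some forms $A$ and $B$ of degrees $\deg H-\deg F$ and $\deg H-\deg G$.

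\item {\it The genus formula.} The delta invariants of the singular points of a rational plane curve of degree $d$ add up to $(d-1)(d-2)/2$. The Milnor number of a unibranch singularity is $\mu=2\delta$, see \cite[Section 10]{M}. Hence, for a rational cuspidal curve,
\begin{equation}
\label{genus}
\sum_{q\in\Sigma}\mu(C,q)=(d-1)(d-2).
\end{equation}
\end{itemize}

Let $C$, $L$ and $Z$ be as in Theorem \ref{thmB}. Explicitly,
$$Z=\{p\in\PP^2 \ : \ f_x(p)=f_y(p)=0,\ f_z(p)\neq 0\},$$
so the set of common zeros of $f_x$ and $f_y$ is the disjoint union $\Sigma\cup Z$. Near a point $p\in Z$ the polar map is given by $(f_x/f_z,f_y/f_z)$, and it is a local isomorphism because $L$ is not a critical value. Thus the two polars $f_x=0$ and $f_y=0$ are smooth and transversal at $p$. In particular the points of $Z$ are isolated in the algebraic set $\Sigma\cup Z$. This set is therefore finite, and $f_x,f_y$ have no common factor.

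\begin{lem}
\label{lem1}
The set $Z$ has $d-1$ points. If a form $h$ of degree $m$ vanishes on $Z$, then there are forms $a,b$ of degree $m$ such that
$$af_x+bf_y+hf_z=0.$$
\end{lem}

\proof
The set $\Sigma$ lies in the chart $z=1$. If $g(x,y)=f(x,y,1)$, then the two polars are given there by $g_x=0$ and $g_y=0$. Their intersection number at $q\in\Sigma$ is thus $\mu(C,q)$, by the definition of the Milnor number. B\'ezout's theorem and \eqref{genus} give
$$|Z|=(d-1)^2-(d-1)(d-2)=d-1.$$

Near $q\in\Sigma$ we have $g=uP$, where $u$ is a unit and $P$ is weighted homogeneous in suitable local coordinates. The weighted Euler vector field $\xi$ vanishes at $q$, and can be normalized so that $\xi(P)=P$. Then $\xi(g)=(1+\xi(u)/u)\,g$ is a unit times $g$, and hence $g\in(g_x,g_y)_q$. By Euler's identity for $f$,
$$f_z(x,y,1)=d\cdot g-xg_x-yg_y\in(g_x,g_y)_q.$$
So $hf_z$ satisfies the condition in Noether's theorem at the points of $\Sigma$. It does so at each $p\in Z$ as well, since $h(p)=0$ and $(f_x,f_y)_p$ is the maximal ideal. Noether's theorem gives the required relation.
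\endproof

The next lemma is a Cayley--Bacharach property.

\begin{lem}
\label{lem2}
Let $p\in Z$. A form $h$ of degree $d-4$ which vanishes on $Z\setminus\{p\}$ vanishes at $p$ too.
\end{lem}

\proof
Choose a line $\Lambda:\ell=0$ through $p$ which contains no other point of $\Sigma\cup Z$ and is tangent at $p$ to neither of the two polars. Applying Lemma \ref{lem1} to $\ell h$, we get
\begin{equation}
\label{rel2}
af_x+bf_y+\ell hf_z=0,
\end{equation}
with $a,b$ of degree $d-3$. Hence $af_x=-bf_y$ on $\Lambda$.

The restrictions of $f_x$ and $f_y$ to $\Lambda$ are binary forms of degree $d-1$. Their only common zero is $p$, and it is a simple zero of both. So the other $d-2$ zeros of $f_y|_\Lambda$, counted with multiplicities, are zeros of $a|_\Lambda$. As $a$ has degree $d-3$, we get $a|_\Lambda=0$, and then $b|_\Lambda=0$. Thus $\ell$ divides both $a$ and $b$. Dividing \eqref{rel2} by $\ell$ and evaluating at $p$, we obtain $h(p)f_z(p)=0$. Since $f_z(p)\neq0$, the claim follows.
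\endproof

Now we prove Theorem \ref{thmB}. Suppose that the $d-1$ points of $Z$ are not collinear. We find a point $p\in Z$ and at most $d-4$ lines which cover $Z\setminus\{p\}$ and miss $p$.

If some line contains at least three points of $Z$, take this line, and take $p\in Z$ outside it. At most $d-5$ points of $Z\setminus\{p\}$ remain uncovered, and through each of them we draw a line missing $p$.

If no three points of $Z$ are collinear, take any $p\in Z$ and join the other $d-2$ points in pairs. When $d$ is odd, add a line through the unpaired point which misses $p$. This gives $\lceil (d-2)/2\rceil$ lines, and this number is at most $d-4$ because $d\geq6$.

In both cases, the product of the equations of the lines, with repetitions if necessary, is a form of degree $d-4$ which contradicts Lemma \ref{lem2}. This proves (1), and (2) is Lemma \ref{lem1} for $h=c$. \qed

\begin{rk}
\label{rkB}
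The count in Lemma \ref{lem1} is the standard formula for the degree of the polar map, see for instance \cite{FM}. Lemma \ref{lem2} is an instance of the Cayley--Bacharach theorem \cite[Theorem CB7]{EGH}, and deducing such statements from Noether's theorem is a classical method. The Cayley--Bacharach theorem was applied to a complete intersection of partial derivatives by Dimca in \cite{Dsyz}, in order to compare Jacobian relations with defects of linear systems. The scheme residual to the singular scheme in an intersection of two polars, which is our $Z$, also occurs in Ellia's proof of the lower bound of du Plessis and Wall \cite{E}. Polar maps of some curves already known to have a linear relation are studied by Beorchia and Mir\'o-Roig in \cite{BM}.

The covering argument is an easy special case of a lemma of Bastianelli, Cortini and De Poi \cite[Lemma 2.4]{BCD}, which says that at most $2r+1$ points with the Cayley--Bacharach property in degree $r$ are collinear.
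\end{rk}

\section{The proof of Theorem \ref{thmA}}

In view of Theorem \ref{thmB} (2), it remains to prove the following known fact, compare \cite[Proposition 4.3]{D}.

\begin{prop}
\label{propA}
Let $C:f=0$ be an irreducible curve of degree $d\geq3$ having a nontrivial relation \eqref{rel} in which $a,b,c$ are linear forms. Then $C$ is projectively equivalent to $C_{d,k}$ for a unique $k$ such that $1\leq k<d/2$ and $\gcd(k,d)=1$.
\end{prop}

\proof
First we make the relation diagonal. For a $3\times3$ matrix $B$, let $D_B$ denote differentiation along the vector field $v\mapsto Bv$ on $\C^3$, acting on the forms of degree $d$. The relation says that $D_Af=0$ for some $A\neq0$. Let $A=T+N$ be the Jordan decomposition, with $T$ diagonalizable and $N$ nilpotent. Then $D_T$ is diagonalizable, $D_N$ is nilpotent, and they commute. So $D_A=D_T+D_N$ preserves each eigenspace of $D_T$, and is invertible on those with nonzero eigenvalue. It follows that $D_Tf=0$, and hence $D_Nf=0$.

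Suppose that $N\neq0$. Since $C$ is not contained in a line, there is a vector $v$ with $f(v)=0$ and $Nv\neq0$. As $D_Nf=0$, the form $f$ vanishes at
$$e^{tN}v=v+tNv+\tfrac12t^2N^2v$$
for all $t\in\C$. These vectors give infinitely many points of $C$, lying on a line if $N^2v=0$, and on a conic otherwise. This is impossible for an irreducible curve of degree $d\geq3$. Therefore $N=0$, and in suitable coordinates
$$\alpha xf_x+\beta yf_y+\gamma zf_z=0,\qquad(\alpha,\beta,\gamma)\neq(0,0,0).$$

Next we find the equation. Every monomial $x^iy^jz^l$ occurring in $f$ satisfies
$$i+j+l=d \quad\text{ and }\quad \alpha i+\beta j+\gamma l=0.$$
These two equations are independent, as $d\neq0$. So the convex hull of the exponents $(i,j,l)$ of $f$ is a segment in $\R^3$. None of $x,y,z$ divides $f$, so each of the three nonnegative functions $i,j,l$ vanishes at one of the two ends of this segment. Two of them vanish at the same end. After permuting the variables, this end is $(0,d,0)$, and the other one is $(k,0,d-k)$ for some $k$.

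Set $e=\gcd(k,d)$. The lattice points of the segment correspond to the monomials of degree $e$ in
$$U=y^{d/e}\quad\text{ and }\quad V=x^{k/e}z^{(d-k)/e}.$$
Thus $f$ is a binary form of degree $e$ in $U$ and $V$, and so it is a product of $e$ linear combinations of $U$ and $V$. Since $f$ is irreducible, we get $e=1$. Rescaling the variables gives $f=y^d+x^kz^{d-k}$. As $e=1$ and $d\geq3$, the integer $k$ is different from $0$, $d/2$ and $d$. Exchanging $x$ and $z$ if necessary, we have $1\leq k<d/2$.

Finally, $C_{d,k}$ is smooth away from $[0:0:1]$ and $[1:0:0]$, where its local equations are $y^d+x^k=0$ and $y^d+z^{d-k}=0$. So $d-k$ is the largest multiplicity of a point of $C_{d,k}$, and $k$ is a projective invariant.
\endproof

The involution $k\mapsto d-k$ has no fixed point on the set of $\phi(d)$ integers in $[1,d-1]$ which are prime to $d$. Hence there are $\phi(d)/2$ models, and Theorem \ref{thmA} is proved. \qed

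\begin{rk}
\label{rkA}
The alternative between the semisimple and the nilpotent case, and the use of the segment of exponents, come from du Plessis and Wall \cite{dPW2}, who also treat reducible curves. For an irreducible curve, one orbit is enough to exclude the nilpotent case, whereas in \cite{D} this case is excluded by using the Tjurina numbers computed in \cite{dPW2}. The numerical criterion for a linear relation in \cite[Proposition 4.1]{D}, which allows arbitrary singularities, is not needed here and we do not reprove it.
\end{rk}

\begin{ex}
\label{exA}
(i) All the models in Theorem \ref{thmA} do occur. If $\gcd(k,d)=1$ and $\epsilon^d=-1$, then $[s:t]\mapsto[s^d:\epsilon s^kt^{d-k}:t^d]$ is a bijection from $\PP^1$ onto $C_{d,k}$, and the two local equations above are weighted homogeneous. In these coordinates the linear relation is
$$(d-k)xf_x-kzf_z=0,$$
and the fibre of the polar map over a general point $[u:v:w]$ lies on the line $(d-k)ux=kwz$.

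\medskip

\noindent (ii) Theorem \ref{thmA} fails for $d=4$ and $d=5$, as shown by the quartic $y^4-xz^3-y^3z=0$ and by the rational cuspidal quintic with four cusps, see \cite[Example 4.4]{D}. The proofs of Lemma \ref{lem1}, Lemma \ref{lem2} and Proposition \ref{propA} are valid in these degrees, so for these two curves the set $Z$ is not collinear. It consists of the vertices of a triangle for the quartic, and of four points, no three on a line, for the quintic. These are exactly the two non-collinear configurations to which the covering argument in Section 2 does not apply.
\end{ex}

\end{document}
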